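\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\spec}{\mathrm{spec}}

\title{Big Ramsey spectra of countable scattered chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In a countable scattered chain of finite Hausdorff rank every finite chain has
  finite big Ramsey degree. If the rank is infinite, no finite chain with at least
  two elements does. Ma\v sulovi\'c proved this with an extra hypothesis in the case
  of finite rank, and Dasilva Barbosa, Ma\v sulovi\'c and Nenadov removed the
  hypothesis. Their proof rests on Laver's structure theory of scattered chains and
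  on a square bracket partition relation of Galvin. We give a short proof that needs
  neither. For infinite rank we define a coloring directly on the closure of the
  chain in the real line. For finite rank we use the pigeonhole principle and one
  application of Ramsey's Theorem.

  \bigskip

  \noindent \textbf{AMS Subj.\ Classification (2020): 05D10, 06A05}
\end{abstract}

\section{Introduction}

The model for all the results discussed here is the following.

\begin{THM}[Ramsey \cite{ramsey}]\label{thm.ramsey}
  If $n \ge 1$ and the $n$-element subsets of $\omega$ are colored with finitely many
  colors, then some infinite $M \subseteq \omega$ has all its $n$-element subsets of
  the same color.
\end{THM}

When $\omega$ is replaced by another chain (that is, linear order), one color is
usually too much to ask for. For instance, Sierpi\'nski's coloring of pairs of
rationals uses both of its colors on every copy of~$\QQ$. One asks instead for a
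bound on the number of colors that cannot be avoided. The \emph{big Ramsey degree}
$T(n, A)$, so named in~\cite{KPT}, is the least $t \ge 1$ such that every finite
coloring of the set $\binom An$ of $n$-element subsets of $A$ takes at most $t$
values on $\binom Un$ for some $U \subseteq A$ order-isomorphic to~$A$. It is
$\infty$ if there is no such~$t$. Following~\cite{masul}, we call
$$
  \spec(A) = (T(1, A), T(2, A), T(3, A), \ldots)
$$
the \emph{big Ramsey spectrum} of $A$, and call it \emph{finite} if all its entries are.

Galvin~\cite{galvin} found that $T(2, \QQ) = 2$, Laver showed that $\spec(\QQ)$ is
finite, and Devlin~\cite{devlin} computed it. Every countable chain that contains a
copy of $\QQ$ has this same spectrum. The chains that contain no copy of $\QQ$ are
called \emph{scattered}, and for them the first entry is always finite:

\begin{THM}[Laver \cite{laver73}]\label{thm.laver}
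  If $S$ is a countable scattered chain then $T(1, S)$ is finite.
\end{THM}

Ma\v sulovi\'c and \v Sobot~\cite{masul-sobot} showed that a countable ordinal has
finite spectrum exactly when it is smaller than~$\omega^\omega$. For scattered chains
in general, the dividing line is drawn by the Hausdorff rank~$r_H$.

\begin{THM}[Ma\v sulovi\'c \cite{masul}; Dasilva Barbosa, Ma\v sulovi\'c, Nenadov \cite{DMN}]
  \label{thm.main}
  Let $S$ be a countable scattered chain.

  $(a)$ If $r_H(S)$ is infinite then $T(n, S) = \infty$ for all $n \ge 2$.

  $(b)$ If $r_H(S)$ is finite then $T(n, S) < \infty$ for all $n \ge 1$.
\end{THM}

The main result of~\cite{masul} consists of $(a)$, and of $(b)$ for chains with
``bounded finite sums''. It was shown in~\cite{DMN} that this restriction can be
dropped. By $(a)$ and Theorem~\ref{thm.laver}, a chain of infinite rank has spectrum
$(m, \infty, \infty, \ldots)$ with $m$ finite. We make no other use of
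Theorem~\ref{thm.laver}.

Each half of the known proof depends on a substantial theorem. For $(a)$, iterated
condensations and K\H onig's Lemma produce copies of all finite powers of $\omega$ in
$S$ or in its reverse. The coloring is then supplied by a square bracket partition
relation of Galvin (see \cite[p.~275]{erdos-hajnal} and~\cite{todorcevic}). For
$(b)$, Laver's decomposition theorems~\cite{laver71,laver73}, which come from his
solution of Fra\"\i ss\'e's conjecture, represent $S$ by a labelled tree. Finite
subchains are then sorted into types, and a product Ramsey theorem is applied to each
type.

In this paper we prove all of Theorem~\ref{thm.main} from Ramsey's Theorem and
elementary properties of the real line. The only other result we quote is Hausdorff's
theorem, which is needed to define the rank.

Section~\ref{sec.prelim} fixes the notation. In Section~\ref{sec.inf} we prove~$(a)$.
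Placed in $\RR$, a countable scattered chain has countable closure. We run a kind of
Euclidean algorithm on pairs of points of the closure, and color each pair by the
number of steps. In Section~\ref{sec.fin} we prove~$(b)$. Up to mutual embeddability,
a chain of finite rank is the value $p(\omega)$ of a term $p$ in one variable. We
color a finite set $F \subseteq \omega$ by the set of colors seen in the finite chain
$p(F)$, so finite subchains never have to be classified.

Several ideas are taken from earlier work. The coloring in Lemma~\ref{lem.coloring}
is a nearest-point version of the one that Raghavan and Todor\v cevi\'c
\cite[Theorem~7, case $n = 0$]{RT} use to prove Baumgartner's theorem on countable
Hausdorff spaces~\cite{baumgartner}, and its analysis is an oscillation argument of
the kind presented in \cite[\S2]{FV}. The arguments in \cite{RT,FV} use accumulation
points that belong to the subspace, whereas an order-isomorphic copy of $S$ may be
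discrete. We get around this by working in the closure, with the help of the folklore
Lemma~\ref{lem.closure}. The step from pairs to $n$-element sets is that of
\cite[Lemma~3.1]{masul}, and the idea of thinning all infinite sums to one common
index set is also in~\cite{masul}. The chains $p(\omega)$ go back to L\"auchli and
Leonard~\cite{LL}. That chains of finite rank have finite descriptions up to mutual
embeddability is known (see \cite{MM,DMN}), and replacing a sum by a periodic one is
the key step of~\cite{DMN}, where it is applied to Laver's indecomposable chains. In
Lemma~\ref{lem.terms} we apply it directly to Hausdorff's sums, which makes Laver's
theory unnecessary.

\section{Preliminaries}
\label{sec.prelim}

The reverse of a chain $A$ is denoted by $A^*$. The sum $\sum_{a \in A} B_a$ of chains
$B_a$ along a chain $A$ is the set $\{(a, b) : a \in A,\ b \in B_a\}$, ordered by the
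first coordinate and then by the second. Finite sums are written with~$+$.

We write $A \cong B$ if $A$ and $B$ are order-isomorphic, and $A \equiv B$ if each
embeds into the other. Embeddings can be summed, so if $B_a \equiv C_a$ for all
$a \in A$ then $\sum_{a \in A} B_a \equiv \sum_{a \in A} C_a$. Moreover,
\begin{equation}\label{eq.equiv}
  A \equiv B \quad\text{implies}\quad \spec(A) = \spec(B).
\end{equation}
Indeed, given a finite coloring of $\binom An$, choose a copy of $B$ in $A$, inside it
a copy of $B$ with at most $T(n, B)$ colors, and inside that a copy of~$A$. This gives
$T(n, A) \le T(n, B)$, and the other inequality is symmetric.

Let $\calH_0$ be the class of chains with at most one element. For an ordinal
$\alpha > 0$ let $\calH_\alpha$ be the class of chains isomorphic to some
$\sum_{i \in \ZZ} S_i$ with all $S_i \in \bigcup_{\beta < \alpha} \calH_\beta$. Since
summands may be empty, these classes increase with $\alpha$, and sums along subsets of
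$\ZZ$ are allowed as well.

\begin{THM}[Hausdorff \cite{hausdorff}]
  A countable chain is scattered if and only if it belongs to some $\calH_\alpha$.
\end{THM}

\noindent
The \emph{Hausdorff rank} $r_H(S)$ is the least $\alpha$ with $S \in \calH_\alpha$.

For $U \subseteq \RR$ let $U'$ be the set of all accumulation points of $U$ in $\RR$,
whether or not they belong to~$U$. The set $U'$ is closed, and $U' \subseteq U$ when
$U$ is closed. Put $U^{(0)} = U$ and $U^{(j+1)} = (U^{(j)})'$.

\section{Chains of infinite rank}
\label{sec.inf}

Every countable chain embeds into $\RR$, so in this section we work with sets of
reals. The first lemma translates the two hypotheses of Theorem~\ref{thm.main}$(a)$
into this setting, and the second constructs the coloring.

\begin{LEM}\label{lem.closure}
  Let $U \subseteq \RR$ be a countable scattered chain.

  $(a)$ The closure of $U$ is countable.

  $(b)$ If $r_H(U)$ is infinite then $U^{(j)} \ne \varnothing$ for all $j < \omega$.
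\end{LEM}
\begin{proof}
  $(a)$ We use induction on the rank, rank $0$ being trivial. Split $U$ into
  consecutive pieces $U_i$, $i \in \ZZ$, of smaller rank. If $\inf U < x < \sup U$
  then $x$ lies strictly between two points of $U$, so some neighborhood of $x$ meets
  only finitely many pieces. Hence every point of the closure of $U$, except possibly
  $\inf U$ and $\sup U$, lies in the closure of some~$U_i$. Each of these closures is
  countable.

  $(b)$ We show by induction on $j$ that $U \cap I \in \calH_j$ for every open
  interval $I$ disjoint from $U^{(j)}$. The case $I = \RR$ then gives the claim. For
  $j = 0$ the set $U \cap I$ is empty. Suppose that $I$ is disjoint from $U^{(j+1)}$.
  By the Bolzano--Weierstrass Theorem, each compact subinterval of $I$ contains only
  finitely many points of~$U^{(j)}$. So the points of $I \cap U^{(j)}$, together with
  the open intervals into which they cut $I$, form a partition of $I$ whose parts are
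  ordered like a subset of~$\ZZ$. Each part meets $U$ in a member of $\calH_j$: for
  the points this is trivial, and for the intervals it is the induction hypothesis.
  Thus $U \cap I \in \calH_{j+1}$.
\end{proof}

\begin{LEM}\label{lem.coloring}
  Let $K \subseteq \RR$ be closed and countably infinite. There is a coloring
  $c : \binom K2 \to \omega$ with the following property: if $U \subseteq K$ and
  $U^{(j)} \ne \varnothing$ for all $j < \omega$, then for every $t \ge 1$ the values
  of $c$ on $\binom U2$ include $t$ consecutive integers.
\end{LEM}
\begin{proof}
  Fix an ordering $\prec$ of $K$ of type~$\omega$. We write a pair as $(y, z)$ with
  $y \prec z$, and define its color by recursion on~$y$. If $y$ is the $\prec$-least
  point, let $c(y, z) = 0$. Otherwise let
  $$
    c(y, z) = c(x, y) + 1,
  $$
  where $x$ is the point nearest to $z$ among the finitely many $\prec$-predecessors
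  of~$y$ (the left one in case of a tie). For any $V \subseteq K$ the recursion can be
  run backwards:
  \begin{equation}\label{eq.step}
    \begin{gathered}
      \text{if $x \prec y$ and $x \in V'$, then there is a $z \in V$}\\
      \text{such that $y \prec z$ and $c(y, z) = c(x, y) + 1$.}
    \end{gathered}
  \end{equation}
  Indeed, all points in a small enough neighborhood of $x$ are nearer to $x$ than to
  any other $\prec$-predecessor of~$y$. This neighborhood contains infinitely many
  points of $V$, so it contains a $z \in V$ with $y \prec z$.

  Let $C(V)$ be the set of values of $c$ on $\binom V2$. Consider a pair $(x, y)$ in
  $V'$, noting that $V' \subseteq K$ because $K$ is closed. Two applications
  of~\eqref{eq.step} lead from $(x, y)$ to $(y, z)$ and then to $(z, w)$, where
  $z, w \in V$, and each raises the color by~$1$. If $V$ is closed then the pairs
  $(x, y)$ and $(y, z)$ lie in $V$ too. So for every $a \in C(V')$,
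  \begin{align}
    a + 2 &\in C(V), \label{eq.any}\\
    a,\ a + 1 &\in C(V) \quad\text{if $V$ is closed.} \label{eq.closed}
  \end{align}

  Now let $U$ and $t$ be as in the statement. The set $U^{(t)}$ has an accumulation
  point, so it is infinite and we can choose $a \in C(U^{(t)})$. Applying
  \eqref{eq.closed} in turn to the $t - 1$ closed sets $U^{(t-1)}, \ldots, U^{(1)}$
  gives $a, \ldots, a + t - 1 \in C(U')$. By \eqref{eq.any}, it follows that
  $a + 2, \ldots, a + t + 1 \in C(U)$.
\end{proof}

\begin{THM}\label{thm.inf}
  If a countable scattered chain $S$ has infinite Hausdorff rank, then
  $T(n, S) = \infty$ for all $n \ge 2$.
\end{THM}
\begin{proof}
  We may assume that $S \subseteq \RR$. Its closure $K$ is countably infinite by
  Lemma~\ref{lem.closure}$(a)$, so Lemma~\ref{lem.coloring} provides a coloring $c$
  of~$\binom K2$. Given $t \ge 1$, define a finite coloring $\chi$ of $\binom Sn$ by
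  $$
    \chi(E) = \bigl\{ c(e) \bmod t : e \in \tbinom E2 \bigr\}.
  $$
  Let $U \subseteq S$ be order-isomorphic to~$S$. Then $U$ has infinite rank, so by
  Lemmas~\ref{lem.closure}$(b)$ and~\ref{lem.coloring} the values of $c$ on
  $\binom U2$ represent all $t$ residues. Every pair in $U$ extends to an $n$-element
  subset of $U$, so the sets $\chi(E)$, $E \in \binom Un$, cover all $t$ residues.
  Each of these sets has at most $\binom n2$ elements, and therefore $\chi$ takes at
  least $t / \binom n2$ values on~$\binom Un$. Thus $T(n, S) \ge t / \binom n2$ for
  every~$t$.
\end{proof}

\section{Chains of finite rank}
\label{sec.fin}

We now describe chains of finite rank by terms in a variable $X$ that ranges over
subsets of~$\omega$. The symbols $0$ and $1$ are \emph{terms}, and if $p$ and $q$ are
terms then so are $p + q$, $Xp$ and $X^*p$. The \emph{value} $p(M)$ of a term at
$M \subseteq \omega$ is a chain. The value of $0$ is the empty chain, the value of $1$
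is the chain $\{0\}$, and
\begin{gather*}
  (p + q)(M) = p(M) + q(M),\\
  (Xp)(M) = \sum_{m \in M} p(M), \qquad
  (X^*p)(M) = \sum_{m \in M^*} p(M).
\end{gather*}
For example, the value of $X(X^*1 + X1)$ at $\omega$ is isomorphic to
$\ZZ + \ZZ + \cdots$. Every term $p$ has the following properties:
\begin{itemize}
\item[(i)]
  if $M \subseteq N$ then $p(M)$ is a subchain of $p(N)$;
\item[(ii)]
  if $M \cong N$ then $p(M) \cong p(N)$, and if $M$ is finite then so is $p(M)$;
\item[(iii)]
  there is a $d \ge 1$ such that, for all $M$, each point of $p(M)$ belongs to $p(F)$
  for some $F \subseteq M$ with $|F| \le d$.
\end{itemize}
All three follow by induction on~$p$. In (iii), a sum of two terms takes the larger of
their two bounds. Passing from $p$ to $Xp$ raises the bound by one, since $x \in p(F)$
implies $(m, x) \in (Xp)(F \cup \{m\})$, and likewise for~$X^*p$.

\begin{LEM}\label{lem.terms}
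  For each $r < \omega$ there is a finite set $P_r$ of terms such that every
  $S \in \calH_r$ satisfies $S \equiv p_1(\omega) + \cdots + p_\ell(\omega)$ for some
  $\ell \ge 1$ and some $p_1, \ldots, p_\ell \in P_r$.
\end{LEM}
\begin{proof}
  Let $P_0 = \{0, 1\}$, and suppose that $P_r$ has been found. For each nonempty
  $Q \subseteq P_r$ let $s_Q$ be the sum of the terms in $Q$, in some fixed order. Let
  $P_{r+1}$ consist of the members of $P_r$ and all the terms $Xs_Q$ and $X^*s_Q$.

  Any $S \in \calH_{r+1}$ is a sum along $\ZZ$ of members of $\calH_r$. Replacing each
  summand by a finite sum as in the statement, we obtain
  $$
    S \equiv \sum_{i \in \ZZ} p_i(\omega) \quad\text{with all } p_i \in P_r.
  $$
  Let $Q$ be the set of terms that occur infinitely often in $p_0, p_1, p_2, \ldots$\,.
  As $P_r$ is finite, there is a $b \ge 0$ such that $p_i \in Q$ for all $i > b$.
  Compare the sequence $p_{b+1}, p_{b+2}, \ldots$ with the sequence that runs through
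  $Q$ periodically. Both consist of members of $Q$ and contain each of them infinitely
  often, so each is a subsequence of the other. Hence
  $\sum_{i > b} p_i(\omega) \equiv (Xs_Q)(\omega)$. Symmetrically,
  $\sum_{i < a} p_i(\omega) \equiv (X^*s_R)(\omega)$ for some $a \le 0$ and some
  nonempty $R \subseteq P_r$. Altogether,
  \[
    S \equiv (X^*s_R)(\omega) + p_a(\omega) + \cdots + p_b(\omega) + (Xs_Q)(\omega).
    \qedhere
  \]
\end{proof}

\begin{THM}\label{thm.fin}
  If a countable scattered chain $S$ has finite Hausdorff rank, then
  $T(n, S) < \infty$ for all $n \ge 1$.
\end{THM}
\begin{proof}
  A finite sum of terms is a term, so by Lemma~\ref{lem.terms} and~\eqref{eq.equiv} we
  may assume that $S = p(\omega)$ for a term~$p$. Take $d$ as in~(iii). By (ii), the
  chains $p(F)$ with $F \in \binom{\omega}{nd}$ all have the same finite size~$h$.

  Let $\chi$ be a finite coloring of $\binom Sn$. Color each
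  $F \in \binom{\omega}{nd}$ by the \emph{set} of values of $\chi$
  on~$\binom{p(F)}{n}$. This is again a finite coloring, so Theorem~\ref{thm.ramsey}
  gives an infinite $M \subseteq \omega$ such that all $F \in \binom{M}{nd}$ receive
  the same set~$C$. Clearly $|C| \le \binom hn$.

  By (i) and (ii), $p(M)$ is a subchain of $S$ isomorphic to~$S$. By (iii) and (i),
  every $n$-element subset of $p(M)$ is contained in $p(F)$ for some
  $F \in \binom{M}{nd}$, so its color belongs to~$C$. Thus $\chi$ takes at most
  $\binom hn$ values on $\binom{p(M)}{n}$, and this bound does not depend on~$\chi$.
\end{proof}

Theorems~\ref{thm.inf} and~\ref{thm.fin} together prove Theorem~\ref{thm.main}.

\paragraph{Open problem.}
The proof above gives only an upper bound for $T(n, p(\omega))$. For ordinals below
$\omega^\omega$ the exact values were found by Boyland, Gasarch, Hurtig and
Rust~\cite{BGHR}. Can the exact value be read off from an arbitrary term~$p$?

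\end{document}
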